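\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Secs}{\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cosym}{\mathrm{cosym}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\title{Rigid cosymmetries and linearization obstructions:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khavkine proved that, for a non-linear PDE system with Noether identities
of any stage, rigid cosymmetries of the linearized system produce
linearization obstructions with values in the de~Rham cohomology of the
domain. We give a short proof of this theorem. Its only tools are
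integration by parts, Taylor's theorem and Poincar\'e's homotopy formula.
The generalized Noether theorem, the Koszul-Tate resolution and the
regularity hypotheses that support them are not needed. Our obstructions
agree with the original ones, and they are also defined for cosymmetries
that do not come from a conserved current.
\end{abstract}

\section{Introduction}\label{sec:intro}
A solution of a linearized field equation need not be tangent to any family
of exact solutions. This phenomenon, called \emph{linearization
instability}, was found in General Relativity on spatially compact
spacetimes~\cite{brill-deser,fischer-marsden}. Moncrief traced it to the
Killing vectors of the background, each of which gives a quadratic charge
that must vanish on every extendable linearized
solution~\cite{moncrief,fmm}. Yang-Mills theory behaves in the same
way~\cite{moncrief-ym}, and Arms~\& Anderson derived the conditions
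covariantly by perturbing conservation laws~\cite{arms-anderson}.

Khavkine~\cite[Theorem~4]{khavkine} extended these results to systems that
need not be Lagrangian and that may have Noether identities of higher stage.
On an $n$-dimensional domain $M$, a rigid cosymmetry of stage $p$ yields an
obstruction in $H^{n-p}_\dR(M)$. His proof has three preparatory steps. The
generalized Noether theorem, which rests on the Koszul-Tate resolution or on
Vinogradov's spectral sequence~\cite{bbh,kv,verbovetsky}, turns the
cosymmetry into a conserved current. The current is traded for a null
source. The null source is then paired with the leading non-linearity. All
three steps concern field-dependent forms modulo the field equations. We
know of no other proof of the general statement; later derivations such
as~\cite{altas-tekin,akt} treat particular theories.

In this note we avoid all three steps by fixing the linearized solution
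first. The cosymmetry and the non-linearity then become ordinary sections on
$M$, one closed for the adjoint Noether complex and the other for the
Noether complex itself. For any complex of linear differential operators,
two such sections pair to give a de~Rham class. If the linearized solution
is extendable, the second section is exact and the class vanishes.

Section~\ref{sec:geom} fixes the hypotheses and proves one lemma on linear
differential operators. Section~\ref{sec:def-cosym} constructs the pairing.
The theorem is stated and proved in Section~\ref{sec:obstr}, and
Section~\ref{sec:prev} checks that its obstructions are those
of~\cite{khavkine}. Section~\ref{sec:ex} contains examples and
Section~\ref{sec:discuss} a short discussion.

Each ingredient has precedents. The Taylor expansion in Lemma~\ref{lem:def}
is the classical one~\cite{fmm,arms-anderson,khavkine}. Lemma~\ref{lem:prim}
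is the linear case of the algebraic Poincar\'e lemma~\cite{wald,bbh,kv},
where passing to adjoints is a standard device; we include a full proof.
Descent equations for reducibility parameters appear
in~\cite{barnich-brandt}, and their first step is a Green operator for a
complex in the sense of~\cite{tarkhanov}. The inductions in
Proposition~\ref{prp:pair} follow the comparison theorem of homological
algebra. Our contribution is the observation that, once the linearized
solution is fixed, this linear argument proves the whole theorem.

\section{Operators and PDE systems}\label{sec:geom}

\subsection{Formal adjoints}\label{sec:adj}
Let $M$ be a smooth $n$-manifold, not necessarily compact or orientable, and
write $\Omega^q=\Secs(\Lambda^qM)$. Differential operators are smooth and of
finite order. For a vector bundle $E\to M$ put
$\tilde E^*=\Lambda^nM\otimes E^*$, so that $u\in\Secs(E)$ and
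$v\in\Secs(\tilde E^*)$ pair to an $n$-form $u\cdot v$. The \emph{formal
adjoint} $h^*$ of a linear differential operator $h$ is obtained by
integrating by parts: $\int_U(h[u]\cdot v-u\cdot h^*[v])=0$ whenever $u$ has
compact support in a chart $U$. We have $h^{**}=h$ and $(gh)^*=h^*g^*$. When
$q$-forms are paired with $(n-q)$-forms by the wedge product, $\d^*=\pm\d$.

If $A\colon\Secs(E)\to\Omega^n$, then $A^*$ acts on functions and
$A^*[1]\in\Secs(\tilde E^*)$. We will use two immediate facts:
\begin{equation}\label{eq:char}
	(Ah)^*[1]=h^*[A^*[1]],
	\qquad\text{and}\qquad
	A^*[1]=v \quad\text{if}\quad A[u]=u\cdot v .
\end{equation}

\subsection{Primitives of linear operators}\label{sec:prim}
\begin{lem}\label{lem:prim}
Let $A\colon\Secs(E)\to\Omega^q$ be a linear differential operator, with
$1\le q\le n$. Suppose that $\d A=0$ if $q<n$, and that $A^*[1]=0$ if $q=n$.
Then $A=\d B$ for a linear differential operator
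$B\colon\Secs(E)\to\Omega^{q-1}$.
\end{lem}
\begin{proof}
Put $k=n-q$ and $P=A^*\colon\Omega^k\to\Secs(\tilde E^*)$. The hypothesis
says that $P\d=0$ if $k>0$, and that $P[1]=0$ if $k=0$. It suffices to find
a linear differential operator $C$ with $P=C\d$, for then $A=\pm\d C^*$.

Let $U$ be a convex chart. For $x\in U$ and a form $\beta$ of degree
$j\ge1$ on $U$, set
\begin{equation}\label{eq:hom}
	h_x[\beta](y)=\int_0^1 s^{j-1}\,\iota_{y-x}\,\beta(x+s(y-x))\,\d s .
\end{equation}
Let $\alpha$ be a $k$-form on $U$. By Poincar\'e's
formula~\cite[Theorem~4-11]{spivak}, the difference $\alpha-h_x[\d\alpha]$
equals $\d h_x[\alpha]$ if $k>0$, and it is the constant $\alpha(x)$ if
$k=0$. In both cases $P$ annihilates it. Hence
\begin{equation}
	C_U[\beta](x):=P[h_x[\beta]](x)
	\qquad\text{satisfies}\qquad C_U\d=P \quad\text{on } U .
\end{equation}
Differentiating~\eqref{eq:hom} under the integral sign, we see that the
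$y$-derivatives of order $N$ of $h_x[\beta]$ at $y=x$ are constant linear
combinations of the derivatives of order $N-1$ of $\beta$ at $x$ (and vanish
for $N=0$). So $C_U$ is a differential operator, of order at most that of
$P$. Now take $C=\sum_U\theta_UC_U$, where $\{\theta_U\}$ is a locally
finite partition of unity subordinate to a cover by convex charts.
\end{proof}

\subsection{The PDE system}\label{sec:pde}
Let $e\colon\Secs(F)\to\Secs(Z^0)$ be a non-linear differential operator
between vector bundles on $M$, and let $\varphi$ be a \emph{background
solution}, $e[\varphi]=0$. Write
\begin{equation}
	e[\varphi+\psi]=e_\varphi[\psi]-f_\varphi[\psi],
\end{equation}
where $e_\varphi$ is the linearization, and let $\S=\ker e_\varphi$ be the
space of \emph{linearized solutions}. We make two assumptions.
\begin{enumerate}
\item[(H1)] There is a complex of linear differential operators, the
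\emph{linearized Noether complex},
\begin{equation}
	\Secs(Z^{-1})\xrightarrow{\;z^{-1}\;}\Secs(Z^0)
	\xrightarrow{\;z^0\;}\Secs(Z^1)\xrightarrow{\;z^1\;}\cdots,
	\qquad z^iz^{i-1}=0,
\end{equation}
where $Z^{-1}=F$ and $z^{-1}=e_\varphi$. The bundles $Z^i$ may vanish from
some point on.
\item[(H2)] There is a differential operator $z[\phi;\zeta]$, linear in
$\zeta$, such that $z[\varphi;\zeta]=z^0[\zeta]$ and the \emph{Noether
identity} $z[\phi;e[\phi]]=0$ holds for every $\phi\in\Secs(F)$.
\end{enumerate}
Both are among the hypotheses of~\cite[Section~2.2]{khavkine}. The others
made there (formal exactness, constant rank, normality) will not be used.

\section{Deformations, cosymmetries, descents}\label{sec:def-cosym}

\subsection{The leading deformation}\label{sec:def}
Families of sections are smooth jointly in the parameter $t$ and the point
of $M$, and $O(t^j)$ stands for $t^j$ times such a family. We call
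$\psi\in\S$ \emph{extendable} if $e[\varphi+\psi_t]=0$ for some family
$\psi_t=t\psi+O(t^2)$.

Let $f^{(m)}$ be the leading term of the Taylor expansion of $f_\varphi$ in
$\psi$ and its derivatives. It is homogeneous of degree $m\ge2$. For every
family $\psi_t=t\psi+O(t^2)$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
	e[\varphi+\psi_t]=e_\varphi[\psi_t]-t^mf^{(m)}[\psi]+O(t^{m+1}).
\end{equation}

\begin{lem}\label{lem:def}
If $\psi\in\S$, then $z^0[f^{(m)}[\psi]]=0$. If $\psi$ is also extendable,
then $f^{(m)}[\psi]=e_\varphi[\chi]$ for some $\chi\in\Secs(F)$.
\end{lem}
\begin{proof}
Substitute~\eqref{eq:taylor}, with $\psi_t=t\psi$, into the Noether
identity. Since $e_\varphi[\psi]=0$, the coefficient of $t^m$ is
$-z^0[f^{(m)}[\psi]]$, which must therefore vanish. If $\psi_t$ is instead a
family with $e[\varphi+\psi_t]=0$, the coefficient of $t^m$
in~\eqref{eq:taylor} gives the second claim, with
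$\chi=\frac1{m!}\partial_t^m\psi_t|_{t=0}$.
\end{proof}

\subsection{Rigid cosymmetries}\label{sec:cosym}
We follow the definitions of~\cite[Section~3.2]{khavkine}. A \emph{local
section} of a bundle is a possibly non-linear differential operator
$\psi\mapsto\xi[\psi]$ from $\Secs(F)$ to the sections of that bundle. It
\emph{vanishes on-shell} if it vanishes on the infinite prolongation of the
equation $e_\varphi[\psi]=0$. All we need is that it then vanishes for every
$\psi\in\S$.

A \emph{stage-$p$ cosymmetry} is a local section $\xi$ of $\tilde Z^{p*}$
such that $z^{(p-1)*}[\xi[\psi]]$ vanishes on-shell. It is \emph{trivial} if
$\xi[\psi]-z^{p*}[\eta[\psi]]$ vanishes on-shell for some local section
$\eta$ of $\tilde Z^{(p+1)*}$. Cosymmetries modulo trivial ones form the
space $H^p_\cosym(e_\varphi)$ of \emph{rigid cosymmetries}. The subspace
${}^{(l)}H^p_\cosym(e_\varphi)$ consists of the classes with a
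representative that is a homogeneous polynomial of degree $l$ in $\psi$ and
its derivatives.

\subsection{Descents}\label{sec:desc}
Nothing in this subsection depends on a field $\psi$. Fix $0\le p<n$. A
\emph{descent} of an ordinary section $v\in\Secs(\tilde Z^{p*})$ is a list
of linear differential operators
$\rho^i\colon\Secs(Z^i)\to\Omega^{n-p+i}$, $0\le i\le p$, such that
\begin{equation}\label{eq:desc}
	(\rho^p)^*[1]=v,
	\qquad
	\d\rho^i=\rho^{i+1}z^i \quad (0\le i<p).
\end{equation}

\begin{prop}\label{prp:pair}
Let $v\in\Secs(\tilde Z^{p*})$ and $w\in\Secs(Z^0)$ satisfy
$z^{(p-1)*}[v]=0$ and $z^0[w]=0$. Then $v$ has a descent, the form
$\rho^0[w]$ is closed, and its class
\begin{equation}
	\langle v,w\rangle:=\big[\,\rho^0[w]\,\big]_\dR\in H^{n-p}_\dR(M)
\end{equation}
does not depend on the descent. This class is bilinear in $v$ and $w$. It
vanishes if $w\in\operatorname{im}e_\varphi$ or
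$v\in\operatorname{im}z^{p*}$.
\end{prop}
\begin{proof}
Start with $\rho^p[\zeta]=\zeta\cdot v$. Given $\rho^p,\dots,\rho^i$, the
operator $A=\rho^iz^{i-1}$ satisfies
\begin{align*}
	A^*[1]&=z^{(p-1)*}[v]=0 &&\text{if } i=p,\\
	\d A&=\rho^{i+1}z^iz^{i-1}=0 &&\text{if } i<p,
\end{align*}
by~\eqref{eq:char} and~\eqref{eq:desc}. Lemma~\ref{lem:prim} gives
$A=\d\rho^{i-1}$, and repeating this step produces a descent. The same step
with $i=0$, applied to any descent, gives $\rho^0e_\varphi=\d\rho^{-1}$. So
$\rho^0[w]$ is exact if $w\in\operatorname{im}e_\varphi$. In general
$\rho^0[w]$ is closed, because it has top degree if $p=0$, while
$\d\rho^0[w]=\rho^1[z^0[w]]=0$ if $p>0$.

Next let $v=z^{p*}[u]$, and let $\rho^i$ be any descent of $v$. Starting
with $\sigma^{p+1}[\zeta]=\zeta\cdot u$, we construct
$\sigma^p,\dots,\sigma^0$ such that
\begin{equation}\label{eq:homotopy}
	\rho^i=\sigma^{i+1}z^i+\d\sigma^i .
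\end{equation}
Lemma~\ref{lem:prim} supplies each $\sigma^i$, since
$A=\rho^i-\sigma^{i+1}z^i$ satisfies
\begin{align*}
	A^*[1]&=v-z^{p*}[u]=0 &&\text{if } i=p,\\
	\d A&=(\rho^{i+1}-\d\sigma^{i+1})z^i=\sigma^{i+2}z^{i+1}z^i=0
		&&\text{if } i<p.
\end{align*}
For $i=0$, equation~\eqref{eq:homotopy} shows that $\rho^0[w]=\d\sigma^0[w]$
is exact.

Finally, the equations~\eqref{eq:desc} are linear. Two descents of one
section thus differ by a descent of $0=z^{p*}[0]$, and by the previous
paragraph they give the same class. Bilinearity follows by taking linear
combinations of descents.
\end{proof}

\section{Linearization instability}\label{sec:lin-stab}

\subsection{Obstructions from cosymmetries}\label{sec:obstr}
A map $Q$ from $\S$ to a vector space is a \emph{linearization obstruction
of order $j$} if it vanishes on every extendable $\psi$ and satisfies
$Q(s\psi)=s^jQ(\psi)$ for $s\in\mathbb{R}$. We can now prove Theorem~4
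of~\cite{khavkine}.%
	\footnote{The target of $Q^l_p$ is written there as
	${}^{(l)}H^p_\cosym(e_\varphi)^*\otimes H^{n-p}_\dR(M)$. Its elements are
	specified by their values on cosymmetry classes, so this notation stands
	for the space of linear maps used here.}

\begin{thm}\label{thm:obstr}
Assume \textup{(H1)} and \textup{(H2)}. For all $0\le p<n$ and $l\ge0$, the
formula
\begin{equation}\label{eq:Q}
	[\xi]\cdot Q^l_p(\psi)=\big\langle\,\xi[\psi],\,f^{(m)}[\psi]\,\big\rangle
\end{equation}
defines a linearization obstruction of order $l+m$,
\begin{equation}
	Q^l_p\colon\S\to
	\Hom\big({}^{(l)}H^p_\cosym(e_\varphi),\,H^{n-p}_\dR(M)\big).
\end{equation}
In particular, a linearized solution $\psi$ that is tangent to a smooth
family of exact solutions satisfies $Q^l_p(\psi)=0$ for all $p$ and $l$.
\end{thm}
\begin{proof}
Fix $\psi\in\S$ and put $v=\xi[\psi]$ and $w=f^{(m)}[\psi]$. Then
$z^{(p-1)*}[v]=0$ by the definition of a cosymmetry, and $z^0[w]=0$ by
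Lemma~\ref{lem:def}. So Proposition~\ref{prp:pair} applies. If $\xi$ is
trivial, then $v\in\operatorname{im}z^{p*}$ and $\langle v,w\rangle=0$.
Hence~\eqref{eq:Q} is a linear function of the class $[\xi]$. Choosing $\xi$
homogeneous of degree $l$, bilinearity gives
$Q^l_p(s\psi)=s^{l+m}Q^l_p(\psi)$. If $\psi$ is extendable, then
$w\in\operatorname{im}e_\varphi$ by Lemma~\ref{lem:def}, and so
$\langle v,w\rangle=0$.
\end{proof}

\begin{rem}
The obstruction is represented by a local current. Once the charts and the
partition of unity are fixed, the recipe $A\mapsto B$ of
Lemma~\ref{lem:prim} makes sense for every $A$. It is linear and involves
only finitely many derivatives of the coefficients of $A$. Thus $\rho^0[w]$
can be taken to be a bidifferential expression in $v$ and $w$. Substituting
$v=\xi[\psi]$ and $w=f^{(m)}[\psi]$ gives a local $(n-p)$-form, of degree
$l+m$ in $\psi$, that is closed on linearized solutions.
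\end{rem}

\begin{rem}
For fixed $\psi\in\S$, the section $v=\xi[\psi]$ is itself a cosymmetry of
degree $0$, and $[\xi]\cdot Q^l_p(\psi)=[v]\cdot Q^0_p(\psi)$. Therefore the
condition $Q^0_p(\psi)=0$ implies $Q^l_p(\psi)=0$ for every $l$.
\end{rem}

\subsection{Null sources, relation with previous work}\label{sec:prev}
The proof is complete. Here we only compare~\eqref{eq:Q} with the formula
of~\cite{khavkine}. There one starts from a conserved current $k$ and writes
its null source as $\d k[\psi]=\rho[\psi;e_\varphi[\psi]]$, with $\rho$
linear in the second argument. The obstruction attached to the cosymmetry
of $k$ is the de~Rham class of $\rho[\psi;f^{(m)}[\psi]]$.

The cosymmetry of $k$ is defined as follows; see~\cite{bbh}
and~\cite[Section~3]{verbovetsky}. One adjoins antifields $c^i$, valued in
$Z^i$ and of antifield number $i+1$. The Koszul-Tate differential is the
graded derivation that commutes with $\d$ and has $\delta\psi=0$,
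$\delta c^0=e_\varphi[\psi]$ and $\delta c^{i+1}=z^i[c^i]$. Starting from
$\omega^0=\rho[\psi;c^0]$, one chooses local forms $\omega^i$ of antifield
number $i+1$ with
\begin{equation}\label{eq:KT}
	\d\omega^i=\delta\omega^{i+1}\qquad(0\le i<p).
\end{equation}
Then $\xi[\psi]$ is the variational derivative of $\omega^p$ with respect to
$c^p$, at vanishing antifields. Other sign conventions change $\xi$ by an
overall sign.

Write $\omega^i=\rho^i[\psi;c^i]+\cdots$, where the dots are at least
quadratic in the antifields. Applying $\delta$ to the dots gives terms that
are still at least quadratic, or that contain $e_\varphi[\psi]$ or one of
its derivatives as a factor. So, for $\psi\in\S$, the part of~\eqref{eq:KT}
that is linear in the antifields reads
$\d\rho^i[\psi;c^i]=\rho^{i+1}[\psi;z^i[c^i]]$. Also,
$\rho^p[\psi;-]^*[1]=\xi[\psi]$. In other words, the operators
$\rho^i[\psi;-]$ form a descent of $\xi[\psi]$, with $\rho^0=\rho$. Since
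any descent computes the pairing,
\begin{equation}
	\big[\,\rho[\psi;f^{(m)}[\psi]]\,\big]_\dR=[\xi]\cdot Q^l_p(\psi),
\end{equation}
and the two obstructions coincide.

The proof in~\cite{khavkine} treats the map from currents to cosymmetries as
an isomorphism. For field-dependent cosymmetries this map need not be
onto~\cite{anco-bluman,verbovetsky}, as Section~\ref{sec:ode} illustrates.
The original argument covers its image, while Theorem~\ref{thm:obstr} covers
every class, as the original statement asserts.

\section{Examples}\label{sec:ex}

\subsection{Stage $0$: an ODE}\label{sec:ode}
Take $e[\phi]=\phi''-\phi^2$ on the circle, with coordinate $x$, and
$\varphi=0$. Then $f^{(2)}[\psi]=\psi^2$ and $\S$ consists of the constants.
The local section $\xi[\psi]=\psi\,\d x$ is a stage-$0$ cosymmetry of degree
$1$. Its obstruction $[\psi^3\,\d x]_\dR$ is non-zero for every non-zero
$\psi\in\S$.

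No conserved current has this cosymmetry. On-shell, such a current is a
function $K(x,\psi,\psi')$ with $K_x+\psi'K_\psi=0$, and its cosymmetry is
$K_{\psi'}\,\d x$. The equation $K_{\psi'}=\psi$ forces
$K=\psi\psi'+g(x,\psi)$. But then $(\psi')^2+g_x+\psi'g_\psi$ would vanish
identically, which is impossible.

\subsection{Stage $1$: Einstein equations}
On a vacuum background, with volume form $\mu$, the operator
$z^0[\zeta]_a=\nabla^b\zeta_{ab}$ acts on symmetric tensors. A Killing
vector $X$ gives the stage-$1$ cosymmetry $\mu\otimes X$. It has the descent
\begin{equation}
	\rho^1[\lambda]=X^a\lambda_a\,\mu,
	\qquad
	\rho^0[\zeta]=\iota_Y\mu, \quad\text{where}\quad Y^b=X_a\zeta^{ab}.
\end{equation}
Hence $\rho^0[f^{(2)}[\psi]]$ is the Taub current, and we recover the
condition of~\cite{moncrief}.

\subsection{Any stage: Lie algebra valued forms}
Let $\g$ be a semi-simple Lie algebra with Killing form $\kappa$. Suppose
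that $Z^i=\g\otimes\Lambda^{n-p+i}M$ and $z^i=\d$ for $i\ge0$, with
$p\ge1$. About the zero background, this is the case for the Yang-Mills and
Chern-Simons theories ($p=1$) and for the Freedman-Townsend model ($n=4$,
$p=2$). A constant $\eps\in\g$ is a stage-$p$ cosymmetry, with descent
$\rho^i[\zeta]=\kappa(\eps,\zeta)$. Its obstruction is the class of
$\kappa(\eps,f^{(2)}[\psi])$.

In the Freedman-Townsend model, $\psi$ is a $\g$-valued $2$-form, the
linearized equation is $\d{*}\d\psi=0$, and $f^{(2)}[\psi]$ equals
$[{*}\d\psi\wedge{*}\d\psi]$ up to an exact form~\cite[Section~5]{khavkine}.
The non-triviality of this obstruction was left unchecked there. On flat
$\mathbb{R}\times T^3$, with time coordinate $x^0$, let
$a=a_1\d x^1+a_2\d x^2$ for non-commuting $a_1,a_2\in\g$. Then
${*}a=\d x^0\wedge b$ for a constant $2$-form $b$. The field $\psi=x^0b$ has
${*}\d\psi=\pm a$, so it lies in $\S$. Its obstruction
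$2\kappa(\eps,[a_1,a_2])\,[\d x^1\wedge\d x^2]_\dR$ is non-zero for a
suitable $\eps$.

\section{Discussion}\label{sec:discuss}
The argument separates the non-linear content of the theorem from its
topological content. The first is Lemma~\ref{lem:def}: the leading
non-linearity is closed in the Noether complex, and it is exact for an
extendable solution. The second is Proposition~\ref{prp:pair}: cosymmetries
detect non-exactness through de~Rham cohomology. Exactness of the Noether
complex is needed to pass from a conserved current to a cosymmetry. The
theorem calls only for the opposite passage, and for that the exactness of
the de~Rham complex on a convex chart is enough.

As in~\cite{khavkine}, the conditions $Q^l_p(\psi)=0$ are necessary for
extendability. Whether they are non-trivial, and whether they are
sufficient, has to be decided for each system separately.

\begin{thebibliography}{99}

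\bibitem{akt} E.~Altas, E.~Kilicarslan and B.~Tekin,
Einstein-Yang-Mills theory: gauge invariant charges and linearization
instability, arXiv:2105.11744.

\bibitem{altas-tekin} E.~Altas and B.~Tekin,
Second order perturbation theory in general relativity: Taub charges as
integral constraints, arXiv:1903.11982.

\bibitem{anco-bluman} S.~C.~Anco and G.~Bluman,
Direct construction method for conservation laws of partial differential
equations. Part II: General treatment,
\emph{Eur.\ J.\ Appl.\ Math.} \textbf{13} (2002) 567--585.

\bibitem{arms-anderson} J.~M.~Arms and I.~M.~Anderson,
Perturbations of conservation laws in field theories,
\emph{Ann.\ Phys.} \textbf{167} (1986) 354--389.

\bibitem{barnich-brandt} G.~Barnich and F.~Brandt,
Covariant theory of asymptotic symmetries, conservation laws and central
charges, \emph{Nucl.\ Phys.\ B} \textbf{633} (2002) 3--82.

\bibitem{bbh} G.~Barnich, F.~Brandt and M.~Henneaux,
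Local BRST cohomology in gauge theories,
\emph{Phys.\ Rept.} \textbf{338} (2000) 439--569.

\bibitem{brill-deser} D.~R.~Brill and S.~Deser,
Instability of closed spaces in general relativity,
\emph{Commun.\ Math.\ Phys.} \textbf{32} (1973) 291--304.

\bibitem{fischer-marsden} A.~E.~Fischer and J.~E.~Marsden,
Linearization stability of the Einstein equations,
\emph{Bull.\ Amer.\ Math.\ Soc.} \textbf{79} (1973) 997--1003.

\bibitem{fmm} A.~E.~Fischer, J.~E.~Marsden and V.~Moncrief,
The structure of the space of solutions of Einstein's equations. I. One
Killing field, \emph{Ann.\ Inst.\ H.\ Poincar\'e A} \textbf{33} (1980)
147--194.

\bibitem{khavkine} I.~Khavkine,
Topology, rigid cosymmetries and linearization instability in higher gauge
theories, \emph{Ann.\ Henri Poincar\'e} \textbf{16} (2015) 255--288,
arXiv:1303.2406. Numbering follows the arXiv version.

\bibitem{kv} J.~Krasil'shchik and A.~Verbovetsky,
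Homological methods in equations of mathematical physics,
arXiv:math/9808130.

\bibitem{moncrief} V.~Moncrief,
Space-time symmetries and linearization stability of the Einstein
equations. II, \emph{J.\ Math.\ Phys.} \textbf{17} (1976) 1893--1902.

\bibitem{moncrief-ym} V.~Moncrief,
Gauge symmetries of Yang-Mills fields,
\emph{Ann.\ Phys.} \textbf{108} (1977) 387--400.

\bibitem{spivak} M.~Spivak,
\emph{Calculus on Manifolds}, Benjamin, 1965.

\bibitem{tarkhanov} N.~N.~Tarkhanov,
\emph{Complexes of Differential Operators}, Kluwer, 1995.

\bibitem{verbovetsky} A.~Verbovetsky,
Remarks on two approaches to the horizontal cohomology: compatibility
complex and the Koszul-Tate resolution,
\emph{Acta Appl.\ Math.} \textbf{72} (2002) 123--131, arXiv:math/0105207.

\bibitem{wald} R.~M.~Wald,
On identically closed forms locally constructed from a field,
\emph{J.\ Math.\ Phys.} \textbf{31} (1990) 2378--2384.

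\end{thebibliography}

\end{document}
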